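\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\pat}{\partial_t}
\DeclareMathOperator{\diver}{div}

\title{On the Terminal Motion of a Body Containing\\ a Compressible Fluid: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a rigid body that moves freely and has a cavity filled with a viscous barotropic gas. Galdi, M\'acha and Ne\v casov\'a proved that their global strong solutions tend to a single uniform rotation, provided the central moments of inertia are distinct and the Mach number is small. We give a short proof of this theorem. It rests on one monotonicity identity, which shows that a steady density is a Lipschitz function of the angular momentum. The proof uses no linearization, implicit function theorem or continuous dependence on the data, and it gives an explicit threshold for the pressure constant.
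\end{abstract}

\section{Introduction}

In 1885 Zhukovsky \cite{Zhu} predicted that a viscous liquid enclosed in a freely moving body eventually stops moving relative to it, so that the two spin together about a principal axis. The classical theory of such systems is presented in \cite{MR}. For an incompressible Navier--Stokes liquid, the prediction is now a theorem \cite{DGMZ,Ga,MPS}.

A gas is harder to treat, because the centrifugal force redistributes its mass and thereby moves the principal axes. This problem was solved by Galdi, M\'acha and Ne\v casov\'a \cite{GMN} for the pressure law $p=a\rho^\gamma$, $\gamma>1$. Their main result \cite[Theorem 4]{GMN} concerns the global strong solutions that they construct for small data. Let $I(\bar\rho)$ be the central inertia tensor that the system has when the gas is uniformly distributed. If its eigenvalues are distinct and $a$ is large, then each such solution converges to one steady rotation.

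The proof in \cite{GMN} begins with a description of the renormalized weak steady solutions. It then shows that the $\Omega$-limit set is invariant, by restarting the flow at limit points and estimating the difference of two solutions. Finally, it isolates the steady states by the implicit function theorem for a system of eight equations, and applies that theorem once more to compare their inertia tensors with $I(\bar\rho)$. The sequel \cite{GMN2} transfers the result to weak solutions with the same data, and refers to \cite{GMN} for the asymptotics. The related problem of a pendulum is treated in \cite{GMNS}. We know of no other proof of the theorem.

Our purpose is to give a simpler one. We describe a rigid state of the system by its density $\rho$ and its angular momentum $M$. In these variables, a three-line computation shows that any two steady states satisfy
\[
|I(\rho_1)-I(\rho_2)|\le K a^{-1/2}\,|M_1-M_2|\,.
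\]
This inequality replaces both uses of the implicit function theorem. Applied to a steady state and the state of rest, it shows that the moments of inertia remain distinct. Applied to two steady states with $|M_1|=|M_2|$, it shows that $M_1$ and $M_2$ cannot make a small nonzero angle. The same variables remove the need for invariance. Indeed, $M$ is Lipschitz in time, and $(\rho,M)$ determines the velocity up to an error controlled by the dissipation, so one can pass to the limit directly in the equations.

Several ingredients are borrowed. From \cite{GMN} we keep the plan of combining isolation with connectedness of the limit set, and the observation that the curl of the limiting momentum equation forces the angular velocity to be constant. Passing to the limit in time translates is a standard method for compressible flow \cite{FP,NS,BFN}. Splitting off the rigid motion that carries the angular momentum is classical; see \cite{MR,DGMZ}. The angle estimate is a three-dimensional relative of the $\sin2\theta$ theorem of Davis and Kahan \cite{DK}, and is proved here directly.

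Like \cite[Theorem 4]{GMN}, our theorem is a statement about a given global solution, and we do not revisit the question of existence. We prove it for a class of solutions containing those of \cite{GMN}, and the proof uses no result of that paper. Section \ref{sec:form} introduces this class and derives the balance laws. Section \ref{sec:steady} shows that there are finitely many steady states. Section \ref{sec:long} identifies the limit points and ends with the main result, Theorem \ref{main}.

\section{Formulation of the Problem and Balance Laws}\label{sec:form}

Let $\cB$ be a bounded rigid body of density $\rho_\cB$ and mass $m_\cB$. Its cavity $\cC\subset\R^3$ is a bounded Lipschitz domain. We put $\cS:=\cB\cup\cC$ and denote by $d$ the diameter of $\cS$. We work in a frame attached to $\cB$, with origin at the center of mass of $\cB$. The inertia tensor $I_C$ of $\cB$ about this point is positive definite, and $\beta>0$ denotes its least eigenvalue.

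Let $\rho$ and $u$ be the density and velocity of the gas, $U:=\omega(t)\times x+\xi(t)$ the velocity of the body, and $v:=u-U$. The equations of motion \cite[Section 2]{GMN} are
\begin{equation}\label{sys}
\begin{aligned}
\pat(\rho u)+\diver(\rho v\otimes u)+\rho\,\omega\times u+\nabla p(\rho)&=\diver S(\nabla v)&&\text{in }\cC\times(0,\infty),\\
\pat\rho+\diver(\rho v)&=0&&\text{in }\cC\times(0,\infty),\\
v&=0&&\text{on }\partial\cC\times(0,\infty),\\
\dot M+\omega\times M=0,\qquad m_\cB\,\xi+\int_\cC\rho u&=0&&\text{in }(0,\infty).
\end{aligned}
\end{equation}
Here $M:=I_C\omega+\int_\cC\rho\,x\times u$ is the total angular momentum, and
\[
p(\rho)=a\rho^\gamma,\qquad S(\nabla v)=\mu(\nabla v+\nabla v^\top)+(\lambda-\tfrac23\mu)(\diver v)\,\mathbf 1,
\]
with $a,\mu>0$, $\gamma>1$ and $\lambda\ge0$. The norms of $L^q(\cC)$ and $W^{k,q}(\cC)$ are written $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$. For tensors, $|\cdot|$ is the operator norm. We fix two constants $0<\rho_-\le\rho_+$.

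\begin{definition}\label{adm}
A solution of \eqref{sys} is \emph{admissible} if $\omega,\xi\in C^1([0,\infty))$,
\[
\rho,v\in C([0,\infty);W^{2,2}(\cC)),\qquad \pat\rho,\pat v\in C([0,\infty);L^2(\cC)),
\]
and
\begin{equation}\label{H}
\rho_-\le\rho\le\rho_+,\qquad \sup_{t\ge0}\|\rho(t)\|_{1,2}<\infty .
\end{equation}
\end{definition}

By \eqref{sys}, the mass $m_{\mathcal F}:=\int_\cC\rho$ of the gas and the number $M_0:=|M|$ do not depend on time. We put $\bar\rho:=m_{\mathcal F}/|\cC|$ and $m_\cS:=m_\cB+m_{\mathcal F}$.

\begin{remark}\label{class}
The solutions to which \cite[Theorem 4]{GMN} refers are those of \cite[Theorem 2]{GMN}. They have the above regularity and, by construction, satisfy $\bar\rho/2\le\rho\le3\bar\rho/2$ and
\begin{equation}\label{H2}
\sup_{t\ge0}\big(\|\rho(t)\|_{2,2}+\|v(t)\|_{2,2}\big)<\infty\,;
\end{equation}
see (5.21), (5.22) and (5.26) there. They are therefore admissible, with $\rho_\pm$ independent of $a$.
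\end{remark}

We extend every density to $\cB$ by $\rho_\cB$, and set $u=U$, $v=0$ in $\cB$. The definition of $M$ and the last equation in \eqref{sys} then read
\begin{equation}\label{mom}
\int_\cS\rho\,x\times u=M,\qquad\int_\cS\rho u=0 .
\end{equation}
A field of the form $W=\ell\times x+k$, with $\ell,k\in\R^3$, is called \emph{rigid}. For such a field,
\begin{equation}\label{coer}
\int_\cS\rho|W|^2\ge\int_\cB\rho_\cB|W|^2\ge\beta|\ell|^2+m_\cB|k|^2 .
\end{equation}

Let $\cD$ be the set of measurable densities on $\cC$ with mass $m_{\mathcal F}$ and values in $[\rho_-,\rho_+]$. For $\rho\in\cD$, the center of mass of $\cS$ is $x_G=x_G(\rho):=m_\cS^{-1}\int_\cS\rho\,x$. The central inertia tensor is the symmetric tensor $I(\rho)$ given by
\[
\ell\cdot I(\rho)\ell:=\int_\cS\rho\,|\ell\times(x-x_G)|^2=\min_{k\in\R^3}\int_\cS\rho\,|\ell\times x+k|^2 .
\]
By \eqref{coer}, $I(\rho)\ge\beta\mathbf 1$. If we use the minimizer for one density as a competitor for another, and note that $|x-x_G|\le d$ in $\cS$, we obtain
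\begin{equation}\label{Ilip}
|I(\rho_1)-I(\rho_2)|\le d^2\|\rho_1-\rho_2\|_1 .
\end{equation}
To each pair $(\rho,M)\in\cD\times\R^3$ we associate the rigid field
\[
V[\rho,M]:=\big(I(\rho)^{-1}M\big)\times\big(x-x_G(\rho)\big).
\]
It depends continuously on $(\rho,M)\in L^1(\cC)\times\R^3$. It has zero linear momentum and angular momentum $M$, that is,
\begin{equation}\label{dual}
\int_\cS\rho\,V[\rho,M]\cdot(\ell\times x+k)=M\cdot\ell\qquad\text{for all }\ell,k\in\R^3 .
\end{equation}

\begin{lemma}\label{balance}
For an admissible solution, put $V(t):=V[\rho(t),M(t)]$ and
\[
\cE:=\int_\cS\rho|u|^2+\frac{2}{\gamma-1}\int_\cC p(\rho).
\]
Then $\cE$ is nonincreasing, $\omega$ is bounded, and $\int_0^\infty\|v\|_{1,2}^2\,dt<\infty$. Moreover,
\begin{equation}\label{pyth}
\int_\cS\rho|u-V|^2+\int_\cS\rho|V-U|^2=\int_\cC\rho|v|^2,\qquad
\int_\cS\rho|u-V|^2+\int_\cS\rho|V|^2=\int_\cS\rho|u|^2 .
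\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mom} and \eqref{dual}, $u-V$ is orthogonal to all rigid fields in $L^2(\cS,\rho\,dx)$. This gives \eqref{pyth}.

Let $b:=\pat u+v\cdot\nabla u+\omega\times u$, so that $\rho b=\diver S(\nabla v)-\nabla p(\rho)$ in $\cC$. The continuity equation gives $\frac{d}{dt}\int_\cS\rho f=\int_\cS\rho(\pat f+v\cdot\nabla f)$. Taking $f=u$ and $f=x\times u$, and using \eqref{mom}, we find
\[
\int_\cS\rho b=0,\qquad \int_\cS\rho\,x\times b=\dot M+\omega\times M-\int_\cS\rho\,(u-\xi)\times u=0 .
\]
Hence $\int_\cS\rho\,b\cdot U=0$, and
\[
\frac12\frac d{dt}\int_\cS\rho|u|^2=\int_\cS\rho\,b\cdot u=\int_\cC\rho\,b\cdot v
=-\mu\|\nabla v\|_2^2-\big(\lambda+\tfrac\mu3\big)\|\diver v\|_2^2+\int_\cC p(\rho)\diver v .
\]
By the continuity equation, the last term equals $-\frac1{\gamma-1}\frac d{dt}\int_\cC p(\rho)$. Thus $\dot\cE\le-2\mu\|\nabla v\|_2^2$. The remaining claims follow from \eqref{coer} and Poincar\'e's inequality.
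\end{proof}

\section{Steady States}\label{sec:steady}

Let $h(r):=\frac{a\gamma}{\gamma-1}r^{\gamma-1}$ be the enthalpy. Then $p'(r)=rh'(r)$, and
\[
h'\ge a\alpha\ \text{ on }[\rho_-,\rho_+],\qquad\text{where }\alpha:=\gamma\min\{\rho_-^{\gamma-2},\rho_+^{\gamma-2}\}.
\]

\begin{definition}
A pair $(\rho_s,M_s)\in\cD\times\R^3$ is a \emph{steady state} if $\omega_s:=I(\rho_s)^{-1}M_s$ and $V_s:=V[\rho_s,M_s]$ satisfy
\begin{equation}\label{steady}
h(\rho_s)-\tfrac12|V_s|^2\ \text{ is constant in }\cC,\qquad \omega_s\times M_s=0 .
\end{equation}
\end{definition}

Write $V_s=\omega_s\times x+\xi_s$. A steady state with $|M_s|=M_0$ is then a solution of
\begin{equation}\label{steady2}
\begin{gathered}
\rho_s^{\gamma-1}=\frac{\gamma-1}{2a\gamma}\big(|\omega_s\times x|^2-2(\omega_s\times\xi_s)\cdot x\big)+c_s,\qquad\int_\cC\rho_s=m_{\mathcal F},\\
\omega_s\times I(\rho_s)\omega_s=0,\qquad|I(\rho_s)\omega_s|=M_0,\qquad m_\cS\,\xi_s=\Big(\int_\cC\rho_s\,x\Big)\times\omega_s
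\end{gathered}
\end{equation}
for some $c_s\in\R$. This is the system that describes the terminal state in \cite[(3.14) and (6.2)]{GMN}. The state of rest $(\bar\rho,0)$ is steady for every $a$.

The next lemma is the key step. It requires no assumption on $a$ or on the moments of inertia.

\begin{lemma}\label{mono}
Any two steady states $(\rho_1,M_1)$ and $(\rho_2,M_2)$ satisfy
\begin{equation}\label{key}
\|\rho_1-\rho_2\|_2\le\frac{|M_1-M_2|}{2\sqrt{a\alpha\beta}},\qquad
|I(\rho_1)-I(\rho_2)|\le\frac{K}{\sqrt a}\,|M_1-M_2|,
\end{equation}
where $K:=\frac{d^2}{2}\sqrt{|\cC|/(\alpha\beta)}$. In particular, a steady state is determined by its angular momentum.
\end{lemma}

\begin{proof}
Let $\omega_j$ and $V_j$ correspond to $(\rho_j,M_j)$. We apply \eqref{dual} to both states, with the rigid field $V_1-V_2$, and subtract:
\begin{align*}
(M_1-M_2)\cdot(\omega_1-\omega_2)&=\int_\cS(\rho_1V_1-\rho_2V_2)\cdot(V_1-V_2)\\
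&=\int_\cS\frac{\rho_1+\rho_2}2\,|V_1-V_2|^2+\int_\cC(\rho_1-\rho_2)\,\frac{|V_1|^2-|V_2|^2}2\\
&=\int_\cS\frac{\rho_1+\rho_2}2\,|V_1-V_2|^2+\int_\cC(\rho_1-\rho_2)\big(h(\rho_1)-h(\rho_2)\big).
\end{align*}
In the last step we used \eqref{steady}; the constants drop out because $\int_\cC(\rho_1-\rho_2)=0$. By \eqref{coer} and $h'\ge a\alpha$, it follows that
\[
a\alpha\|\rho_1-\rho_2\|_2^2\le|M_1-M_2|\,|\omega_1-\omega_2|-\beta|\omega_1-\omega_2|^2\le\frac{|M_1-M_2|^2}{4\beta}.
\]
This is the first inequality. The second follows from it and \eqref{Ilip}.
\end{proof}

\begin{proposition}\label{finite}
Suppose that the three eigenvalues of $I(\bar\rho)$ are distinct, and let $g>0$ be the least distance between two of them. If
\begin{equation}\label{a0}
a>a_0:=(4KM_0/g)^2,
\end{equation}
then there are only finitely many steady states with $|M_s|=M_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{mono} we may assume $M_0>0$. Put $\varepsilon:=KM_0/\sqrt a$, so that $g>4\varepsilon$. Let $(\rho_j,M_0n_j)$, $j=1,2$, be distinct steady states with $|n_j|=1$, and let $\theta\in(0,\pi]$ be the angle between $n_1$ and $n_2$. By \eqref{steady}, $n_j$ is an eigenvector of $I_j:=I(\rho_j)$. Comparing the first state with $(\bar\rho,0)$ and with the second state, we get from \eqref{key}
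\[
|I_1-I(\bar\rho)|\le\varepsilon,\qquad|I_1-I_2|\le\varepsilon|n_1-n_2|\le\varepsilon\theta .
\]
The ordered eigenvalues of two symmetric tensors differ by at most the norm of their difference (Weyl's inequality). Hence the eigenvalues $J_1,J_2,J_3$ of $I_1$ are at least $g-2\varepsilon$ apart.

Choose a right-handed orthonormal eigenbasis of $I_1$ with first vector $n_1$, and number the $J_i$ accordingly. In this basis $n_2=(\cos\theta,y,z)$ with $y^2+z^2=\sin^2\theta$. The last two components of $n_2\times I_1n_2$ are $(J_1-J_3)z\cos\theta$ and $(J_2-J_1)y\cos\theta$. Therefore
\[
(g-2\varepsilon)\,|\sin\theta\cos\theta|\le|n_2\times I_1n_2|=|n_2\times(I_1-I_2)n_2|\le\varepsilon\theta .
\]
If $\theta\le\pi/4$, then $\sin\theta\cos\theta\ge\theta/2$, and we get $g\le4\varepsilon$, a contradiction. So $\theta>\pi/4$. The unit sphere contains only finitely many vectors with mutual angles larger than $\pi/4$.
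\end{proof}

\section{Long-Time Behavior of Solutions}\label{sec:long}

Fix an admissible solution. By \eqref{H}, Rellich's theorem and $|M|=M_0$, the continuous curve $t\mapsto(\rho(t),M(t))$ is relatively compact in $L^2(\cC)\times\R^3$. Let $\Omega$ be the set of its limit points as $t\to\infty$. As for any such curve, $\Omega$ is nonempty and connected. Every $(\rho_s,M_s)\in\Omega$ satisfies $\rho_s\in\cD\cap W^{1,2}(\cC)$ and $|M_s|=M_0$.

\begin{lemma}\label{limit}
Every element of $\Omega$ is a steady state.
\end{lemma}

\begin{proof}
Let $(\rho(t_n),M(t_n))\to(\rho_s,M_s)$ with $t_n\to\infty$, and write $f_n(t):=f(t_n+t)$ for $t\in[0,1]$. By Lemma \ref{balance}, $v_n\to0$ in $L^2(0,1;W^{1,2})$. Since
\[
\|\pat\rho\|_1=\|\diver(\rho v)\|_1\le C\|\rho\|_{1,2}\|v\|_{1,2},
\]
it follows that $\rho_n\to\rho_s$ in $C([0,1];L^1)$.

Since $\omega$ is bounded, $M$ is Lipschitz. Along a subsequence, then, $M_n$ converges uniformly to a Lipschitz function $\hat M$ with $\hat M(0)=M_s$. Put $\hat\omega:=I(\rho_s)^{-1}\hat M$ and $\hat V:=V[\rho_s,\hat M]$, so that $V[\rho_n,M_n]\to\hat V$ uniformly. The first identity in \eqref{pyth}, together with \eqref{coer}, gives
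\[
u_n\to\hat V\ \text{ in }L^2(\cC\times(0,1)),\qquad\omega_n\to\hat\omega\ \text{ in }L^2(0,1).
\]
As the $\rho_n$ are uniformly bounded, each of $\rho_nu_n$, $\rho_nv_n\otimes u_n$, $\rho_n\omega_n\times u_n$, $p(\rho_n)$ and $S(\nabla v_n)$ converges in $L^1(\cC\times(0,1))$. Passing to the limit in \eqref{sys}, we obtain
\begin{equation}\label{lim}
\rho_s(\pat\hat V+\hat\omega\times\hat V)+\nabla p(\rho_s)=0,\qquad\frac{d\hat M}{dt}+\hat\omega\times\hat M=0 .
\end{equation}
These equations hold almost everywhere, because $\rho_s\in W^{1,2}(\cC)$ and $\hat M$ is Lipschitz.

Now $\hat\omega\times\hat V=-\frac12\nabla|\hat V|^2$. After division by $\rho_s$, the first equation in \eqref{lim} becomes
\[
\frac{d\hat\omega}{dt}\times\big(x-x_G(\rho_s)\big)=\nabla\Big(\tfrac12|\hat V|^2-h(\rho_s)\Big).
\]
Taking the curl, we find $2\,d\hat\omega/dt=0$. Hence $\hat M\equiv M_s$, and the gradient on the right vanishes. Since $\cC$ is connected, this is the first condition in \eqref{steady}. The second is what remains of the second equation in \eqref{lim}.
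\end{proof}

We can now prove the main result. In view of Remark \ref{class}, it contains \cite[Theorem 4]{GMN}.

\begin{theorem}\label{main}
Let $(\rho,u)$ be an admissible solution of \eqref{sys}. Assume that $I(\bar\rho)$ has three distinct eigenvalues and that $a>a_0$, with $a_0$ as in \eqref{a0}. Then there is a solution $(\rho_s,\omega_s,\xi_s)$ of \eqref{steady2} such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\big(\|\rho(t)-\rho_s\|_2+\|v(t)\|_2+|\omega(t)-\omega_s|+|\xi(t)-\xi_s|\big)=0 .
\end{equation}
If \eqref{H2} holds, then $\rho$ and $v$ also converge in $W^{1,2}(\cC)$ and uniformly in $\cC$. In the limit, $\cS$ rotates rigidly and uniformly about the axis through its center of mass that is parallel to its angular momentum. If $M_0=0$, it comes to rest.
\end{theorem}

\begin{proof}
By Lemma \ref{limit} and Proposition \ref{finite}, the connected set $\Omega$ is finite. It is therefore a single steady state $(\rho_s,M_s)$. By compactness, $(\rho(t),M(t))\to(\rho_s,M_s)$ in $L^2(\cC)\times\R^3$, and so $V(t)\to V_s=\omega_s\times x+\xi_s$ uniformly.

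By the second identity in \eqref{pyth},
\[
\int_\cS\rho|u-V|^2=\cE-\int_\cS\rho|V|^2-\frac2{\gamma-1}\int_\cC p(\rho).
\]
Each term on the right has a limit as $t\to\infty$. The left side is integrable over $(0,\infty)$, by the first identity in \eqref{pyth} and Lemma \ref{balance}. It must therefore tend to zero. Since $u=U$ in $\cB$, \eqref{coer} yields $U-V\to0$ uniformly. Thus $\omega\to\omega_s$, $\xi\to\xi_s$, and $v=(u-V)+(V-U)\to0$ in $L^2(\cC)$. This proves \eqref{conv}. Under \eqref{H2}, the stronger convergence follows from the compact embedding of $W^{2,2}(\cC)$ into $W^{1,2}(\cC)\cap C(\overline\cC)$.

It remains to describe the limit motion. The field $V_s=\omega_s\times(x-x_G(\rho_s))$ is a rotation about an axis through the center of mass, and it vanishes if $M_0=0$. If $M_0>0$, then $M_s=J\omega_s$ for an eigenvalue $J$ of $I(\rho_s)$. Let $Q(t)$ be the rotation from the body frame to the inertial frame, so that $\dot Q\ell=Q(\omega\times\ell)$ and $Q(0)=\mathbf 1$. By \eqref{sys}, the angular momentum in the inertial frame is the constant vector $QM=M(0)$. The angular velocity in that frame is $Q\omega$, and
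\[
|Q\omega-J^{-1}M(0)|=|\omega-J^{-1}M|\longrightarrow|\omega_s-J^{-1}M_s|=0 .\qedhere
\]
\end{proof}

\begin{remark}
The constants $K$ and $g$ depend only on the body, the cavity, $\gamma$, $\bar\rho$ and $\rho_\pm$. By \eqref{mom} and the Cauchy--Schwarz inequality, $M_0^2\le m_\cS\,d^2\int_\cS\rho(0)|u(0)|^2$. Hence one value of $a_0$ serves all admissible solutions of the given mass whose initial kinetic energy lies below a given bound. When $M_0=0$, Lemma \ref{mono} alone gives $\Omega=\{(\bar\rho,0)\}$, with no condition on $a$ or on the moments of inertia. This recovers \cite[Theorem 3]{GMN}.
\end{remark}

\end{document}
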